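\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{dfn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dl}{D_{\mathrm{lb}}}
\newcommand{\Du}{D_{\mathrm{u}}}

\begin{document}

\title{Sending a Bi-Variate Gaussian Source over a Gaussian MAC: Beyond the Cooperative Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study two terminals that each observe one component of a memoryless bi-variate Gaussian source and share a Gaussian multiple-access channel. The receiver estimates both components under mean squared error. We derive a necessary condition on the distortions that strengthens the one of Lapidoth and Tinguely.

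In the symmetric case, uncoded transmission is shown to remain optimal beyond the previously known signal-to-noise ratio (SNR) threshold, for every correlation in $(0,1)$. At all SNRs the least distortion is determined to within $0.23\%$, and the second term of its high-SNR expansion is found. For unequal powers we determine an arc of the boundary of the distortion region, on which hybrid coding is exactly optimal.
\end{abstract}

\section{Introduction}

We study the transmission of two correlated Gaussian sequences, by separate power-limited encoders, over a Gaussian multiple-access channel (MAC). Lapidoth and Tinguely \cite{LT06,LT10} bounded the distortions by letting the encoders cooperate, subject only to their signals being no more correlated than the sources. For correlation $\rho$ and equal powers, this proves uncoded transmission optimal up to the SNR $\rho/(1-\rho^2)$, and it gives the leading term of the distortion at high SNR. We prove a bound that is strictly stronger at every SNR above that threshold. It rests on a conflict that cooperation hides: the largest input correlation requires linear encoders, and when these are aligned they convey nothing about the difference of the two sources.

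The problem is a lossy counterpart of that of Cover, El Gamal and Salehi \cite{CES}. The best scheme known to us superimposes uncoded transmission and vector quantization \cite{LT10}; it is an instance of hybrid coding \cite{MLK}. Further necessary conditions are given in \cite{LW,YLC,GGY}, but their explicit Gaussian forms do not improve on \cite{LT06} in the symmetric case (see Section~\ref{sec:main}). Uncoded transmission in larger Gaussian networks is treated in \cite{TCDS}, and hybrid coding is known to be optimal for the broadcast version of the problem \cite{TDS}.

Two of our tools are borrowed. Giving the receiver auxiliary side information goes back to Ozarow \cite{Oz}, and it is used for this channel in \cite{LW,YLC,GGY}. Coupling such a bound to a cooperative bound through one error covariance matrix is an idea of Wagner, Tavildar and Viswanath \cite{WTV}. Hermite expansion is the classical way to find the maximal correlation of a Gaussian pair \cite{Lan}; related spectral methods appear in \cite{Wit,KU,AZ}. The new step is Lemma~\ref{lem:hermite}. It controls all Hermite degrees at once, and trades the variance of the sum of the channel inputs against its conditional variance given a linear combination of the sources.

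\section{Problem Statement}

The source pairs $S_\ell=(S_{1,\ell},S_{2,\ell})\T$, $\ell=1,\dots,n$, are IID zero-mean Gaussian with covariance matrix $\Sigma$. Transmitter~$i$ sends $X_i^n=f_i(S_i^n)\in\mathbb R^n$, where
\begin{equation}\label{eq:power}
\tfrac1n\E\|X_i^n\|^2\le P_i,\qquad i=1,2,
\end{equation}
and $P_1,P_2>0$. The receiver observes $Y^n=X_1^n+X_2^n+Z^n$ and forms estimates $\hat S_1^n,\hat S_2^n$. The noise is IID zero-mean Gaussian of variance $N$ and is independent of the source.

\begin{dfn}
A pair $(D_1,D_2)$ is \emph{achievable} if some sequence of codes obeying \eqref{eq:power} has $\varlimsup_{n}\frac1n\E\|S_i^n-\hat S_i^n\|^2\le D_i$ for $i=1,2$. An achievable pair is \emph{minimal} if no other achievable pair is at most as large in both components.
\end{dfn}

In the \emph{symmetric case} the source variances are equal and $P_1=P_2=P$. We then write $D^*$ for the infimum of all $D$ such that $(D,D)$ is achievable.

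\section{Preliminary Remarks}

We make three remarks. The first two concern normalization and limits, and the third states the coding theorem that we use.

\begin{enumerate}
\item By scaling and a change of sign \cite{LT06}, we may assume that $N=1$, that both source variances are $1$, and that the correlation $\rho$ is nonnegative. Thus $P$ is the SNR. We take $0<\rho<1$ and write
\begin{gather*}
\eps=1-\rho^2=\det\Sigma,\qquad \mathcal B=[0,\sqrt{P_1}]\times[0,\sqrt{P_2}],\\
V(a)=1+P_1+P_2+2\rho a_1a_2 .
\end{gather*}

\item Achievability is preserved under joint limits of distortions and powers. Indeed, a slight excess of power is removed by keeping silent on a small fraction of the block, and a diagonal argument then gives the limit.

\item Let $Q_1,Q_2$ be independent standard Gaussians, independent of $(S,Z)$. For $\gamma_i,b_i>0$ and $c_i\ge0$, put
\begin{equation}\label{eq:scheme}
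U_i=\sqrt{\gamma_i}\,S_i+Q_i,\qquad X_i=c_iS_i+b_iU_i,\qquad Y=X_1+X_2+Z,
\end{equation}
and suppose that $\E X_i^2\le P_i$. Write $U=(U_1,U_2)$. By \cite[Thm.~IV.6]{LT10}, in the form given in \cite[Thm.~2 and special case c)]{MLK}, the diagonal of
\begin{equation}\label{eq:M}
M=\Cov(S\mid U,Y)=\bigl(\Sigma^{-1}+\operatorname{diag}(\gamma_1,\gamma_2)+cc\T\bigr)^{-1}
\end{equation}
is achievable whenever
\begin{equation}\label{eq:rates}
I(U_1;S_1|U_2)<I(U_1;Y|U_2),\quad I(U_2;S_2|U_1)<I(U_2;Y|U_1),\quad I(U;S)<I(U;Y).
\end{equation}

Weak inequalities suffice. Scaling both inputs by a factor slightly above $1$ strictly increases the right-hand sides, and Remark~2 applies.

We may also take $\gamma_2=b_2=0$, in which case $I(U_1;S_1)\le I(U_1;Y)$ suffices. To see this, make that inequality strict by scaling, and let $b_2=t$, $\gamma_2=t^4$ with $t\downarrow0$. The first and third conditions in \eqref{eq:rates} hold by continuity. The two sides of the second are of orders $t^4$ and $t^2$.

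Finally, by the chain rule,
\begin{equation}\label{eq:eff}
I(U;Y)-I(U;S)=I(S,U;Y)-I(S;U,Y)=\tfrac12\log\frac{\Var(Y)\det M}{\eps}.
\end{equation}
\end{enumerate}

\section{Main Results}\label{sec:main}

We begin with the necessary condition and its consequences for uncoded transmission. We then compare it with hybrid coding. All proofs are in the next section.

\begin{thm}\label{thm:main}
If $(D_1,D_2)$ is achievable, then there is a symmetric matrix $M$, with $0\prec M\preceq\Sigma$ and $M_{ii}\le D_i$, such that for every $\theta\in[0,\infty)^2$
\begin{equation}\label{eq:main}
\frac{\eps\,(1+\theta\T M\theta)}{\det M}\le\max_{a\in\mathcal B}\Bigl\{(1+\theta\T\Sigma\theta)\,V(a)-(\theta\T\Sigma a)^2\Bigr\}.
\end{equation}
\end{thm}

The choice $\theta=0$ recovers \cite[Thm.~1]{LT06}, because $\frac12\log(\eps/\det M)$ is the rate of a Gaussian test channel with error covariance $M$.

For the symmetric case, put
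\[
k=\frac{\rho}{1+\rho},\qquad A=1+2(1+\rho)P,\qquad w=\sqrt{\frac{1-\rho}{1+2P}},\qquad \Du=\frac{1+\eps P}{A}.
\]
Here $\Du$ is the distortion of uncoded transmission. The lower bound of \cite{LT06} is $\Du$ for $P\le\rho/\eps$ and $\sqrt{\eps/A}$ for $P>\rho/\eps$. Define
\[
\Gamma=\frac{\bigl(1+\sqrt{1+4k(1-\rho)}\,\bigr)^2}{8(1-\rho)}-\frac12 .
\]

\begin{cor}\label{cor:sym}
In the symmetric case
\[
D^*\ge\Dl\triangleq\begin{cases}\Du,&P\le\Gamma,\\ w+\frac12kw^2,&P>\Gamma.\end{cases}
\]
Moreover, $\Dl>\sqrt{\eps/A}$ for every $P>\rho/\eps$.
\end{cor}

\begin{cor}\label{cor:unc}
In the symmetric case, uncoded transmission is optimal for all $P\le\Gamma$, and $\Gamma>\rho/(1-\rho^2)$.
\end{cor}

For general powers, the condition of \cite{LT10} for uncoded transmission to be optimal is equivalent to $\sqrt{P_1P_2}\le\rho/\eps$. This range, too, can be extended for every ratio of the powers.

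\begin{cor}\label{cor:asym}
Let $P_1\ge P_2$ and $p=P_1+P_2+2\rho\sqrt{P_1P_2}$. The uncoded pair $\bigl(\frac{1+\eps P_2}{1+p},\frac{1+\eps P_1}{1+p}\bigr)$ is minimal whenever
\[
0\le\sqrt{P_1P_2}-\frac\rho\eps\le\frac{\rho P_2\,(1+p)}{p\,\bigl(1+p+\rho\sqrt{P_2/P_1}\,\bigr)} .
\]
\end{cor}

\noindent\textbf{Note:} The explicit conditions in \cite{LW,YLC,GGY} use a Gaussian $W$ given which the sources are independent. Let $u_i=\Var(S_i|W)$, so that $u_1u_2=u_1+u_2-\eps$, $u_i\le\eps$ and $u_1+u_2\le2(1-\rho)$. In the symmetric case, with inputs of correlation $\rho$, their additional requirements are
\[
u_i/D\le1+u_iP,\qquad u_1u_2/D^2\le1+(u_1+u_2)P.
\]
The value $D=\sqrt{\eps/A}$ already meets these. For the first, use $(1+\eps P)^2-\eps A=(\eps P-\rho)^2$. For the second, the worst case is $u_1=u_2=1-\rho$. So Corollary~\ref{cor:sym} improves on these conditions as well. For unequal distortions we do not claim that Theorem~\ref{thm:main} always dominates them.

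\medskip
The next theorem shows that little is left between $\Dl$ and $D^*$.

\begin{thm}\label{thm:tight}
In the symmetric case the following hold.
\begin{enumerate}
\item[a)] For all $\rho\in(0,1)$ and $P>0$, we have $\Dl\le D^*\le1.0023\,\Dl$.
\item[b)] As $P\to\infty$,
\[
D^*=\sqrt{\frac{1-\rho}{2P}}+\frac{\rho(1-\rho)}{4(1+\rho)P}+O(P^{-3/2}).
\]
\item[c)] Let $\beta_0=\sqrt A-(1+\rho)\sqrt P$. Uncoded transmission is strictly suboptimal if
\[
(1-\rho)^2A^2>(1+\rho)\bigl[(1-\rho)A+2\rho\beta_0^2\bigr].
\]
\end{enumerate}
\end{thm}

The first term in b) is due to \cite{LT06}. The second is absent from the expansion of $\sqrt{\eps/A}$. Part c) shows how close $\Gamma$ is to the best possible threshold:
\begin{center}
\begin{tabular}{l|cccc}
$\rho$&$0.1$&$0.25$&$0.5$&$0.75$\\\hline
threshold of \cite{LT06}&$0.1010$&$0.2667$&$0.6667$&$1.7143$\\
uncoded is optimal up to $P=$&$0.1432$&$0.3549$&$0.8121$&$1.9095$\\
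uncoded is suboptimal at $P=$&$0.1510$&$0.3600$&$0.8140$&$1.9100$
\end{tabular}
\end{center}

For unequal powers, the converse can meet a scheme in which Transmitter~1 uses hybrid coding and Transmitter~2 is uncoded. Fix $a_2=\sqrt{P_2}$. For $a_1\in[0,\sqrt{P_1}]$ write $V=V(a)$ and
\begin{gather*}
\delta=\sqrt V-a_1-\rho a_2,\qquad \gamma_1=\frac{P_1-a_1^2}{\delta^2},\qquad c_1=a_1-\frac{P_1-a_1^2}{\delta},\\
j=c_1a_2-\frac\rho\eps,\qquad \eta=\frac{\delta}{\eps a_2}.
\end{gather*}

\begin{thm}\label{thm:arc}
Suppose that $0<a_1<\sqrt{P_1}$, that $j>0$, and that
\begin{equation}\label{eq:arc}
0\le\Delta\triangleq\frac{\eta(1-\rho\eta)}{j}-\frac{a_1+\delta}{\rho a_2}\le\frac{(1+\eps P_2)(2a_1-\sqrt V)(1-\rho^2\eta^2)}{\rho^2P_2\sqrt V}.
\end{equation}
Then the pair
\begin{equation}\label{eq:pair}
D_1=\frac{1+\eps P_2}{V},\qquad D_2=\frac{1+\eps(\gamma_1+c_1^2)}{V}
\end{equation}
is achievable and minimal. If $P_1\ge P_2+1$ and $\sqrt{P_1P_2}>\rho/\eps+1/4$, then the hypotheses hold for all $a_1$ in an interval of positive length.
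\end{thm}

For example, take $\rho=1/2$, $P_1=4$, $P_2=1$ and $a_1=15/8$. The least $D_2$ compatible with $D_1=2/9$ is then $0.4288\ldots$, whereas \cite{LT06} gives $D_2\ge0.4218\ldots$. To our knowledge, Theorem~\ref{thm:arc} gives the first exact optimality result for a coded scheme in this problem at finite SNR with $0<\rho<1$.

\medskip
\noindent\textbf{Note:} The problem is not closed. The arc in Theorem~\ref{thm:arc} can be short. We determine neither the exact value of $D^*$ for $P>\Gamma$ nor the exact SNR at which uncoded transmission ceases to be optimal.

\section{Notes on the Derivations}

This section contains the full proofs, in the order of the statements.

\subsection{The Necessary Condition}

Fix a code of blocklength $n$ that obeys \eqref{eq:power}, and let $X=X_1^n+X_2^n$. For $\theta\in[0,\infty)^2\setminus\{0\}$, put $T_\ell=\theta\T S_\ell$, $\kappa=\theta\T\Sigma\theta$ and
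\[
v=\tfrac1n\E\|X-\E X\|^2,\qquad v_\theta=\tfrac1n\E\bigl\|X-\E[X|T^n]\bigr\|^2 .
\]
Write $v_1$ for $v_{(1,0)}$. The correlation coefficient of $T_\ell$ and $S_{i,\ell}$ is $\tau_i=(\Sigma\theta)_i/\sqrt\kappa\in(0,1]$. Direct calculation gives
\[
\kappa(\tau_1\tau_2-\rho)=\eps\theta_1\theta_2,\qquad \kappa(\tau_1^2-\rho^2)=\eps\theta_1(\theta_1+2\rho\theta_2).
\]
Hence $x\triangleq\rho/\tau_1$ satisfies $\rho\le x\le\tau_2$. If $\theta_1>0$, then $x<1$, and we set $C=\rho^2\eps/(1-x^2)$.

\begin{lem}\label{lem:hermite}
There is an $a\in\mathcal B$ such that
\[
1+v\le V(a),\qquad v-v_\theta\ge(\tau\T a)^2,
\]
and, if $\theta_1>0$, such that also $v_1\le\eps P_2+C(P_2-a_2^2)$.
\end{lem}

\begin{IEEEproof}
Expand $f_i=\sum_\alpha f_{i\alpha}h_\alpha$ in the orthonormal Hermite polynomials on $\mathbb R^n$. Here $\alpha$ is a multi-index of degree $|\alpha|$, the coefficients $f_{i\alpha}$ lie in $\mathbb R^n$, and $\sum_\alpha\|f_{i\alpha}\|^2\le nP_i$. By Mehler's formula, if $G,G'$ are jointly Gaussian standard vectors with cross-covariance $rI$, then $\E[h_\alpha(G)|G']=r^{|\alpha|}h_\alpha(G')$. Therefore
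\begin{align}
nv&=\sum_{\alpha\ne0}\Bigl(\|f_{1\alpha}\|^2+\|f_{2\alpha}\|^2+2\rho^{|\alpha|}\langle f_{1\alpha},f_{2\alpha}\rangle\Bigr),\label{eq:h1}\\
n(v-v_\theta)&=\sum_{\alpha\ne0}\bigl\|\tau_1^{|\alpha|}f_{1\alpha}+\tau_2^{|\alpha|}f_{2\alpha}\bigr\|^2,\label{eq:h2}\\
nv_1&=\sum_{\alpha\ne0}\bigl(1-\rho^{2|\alpha|}\bigr)\|f_{2\alpha}\|^2.\label{eq:h3}
\end{align}
Let $\mathcal A$ be the set of $\alpha\neq0$ with $\langle f_{1\alpha},f_{2\alpha}\rangle>0$, and define
\[
p_1=\frac1n\sum_{\mathcal A}\tau_1^{2|\alpha|-2}\|f_{1\alpha}\|^2,\quad
p_2=\frac1n\sum_{\mathcal A}x^{2|\alpha|-2}\|f_{2\alpha}\|^2,\quad
q=\frac1n\sum_{\mathcal A}\rho^{|\alpha|-1}\langle f_{1\alpha},f_{2\alpha}\rangle .
\]
Then $p_i\le P_i$. Since $\tau_1x=\rho$, the Cauchy--Schwarz inequality gives $0\le q\le\sqrt{p_1p_2}$. So there is a $\lambda\in[0,1]$ for which $a_i=\lambda\sqrt{p_i}$ satisfies $a_1a_2=q$, and this $a$ lies in $\mathcal B$.

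Dropping the nonpositive cross terms in \eqref{eq:h1} gives $v\le P_1+P_2+2\rho q$, which is the first claim.

In \eqref{eq:h2}, keep only the terms in $\mathcal A$ and expand the squares. As $\tau_2\ge x$ and $\tau_1\tau_2\ge\rho$,
\[
v-v_\theta\ge\tau_1^2p_1+\tau_2^2p_2+2\tau_1\tau_2q\ge(\tau_1a_1+\tau_2a_2)^2 .
\]

Finally, let $\theta_1>0$. For every integer $m\ge0$,
\[
1-\rho^{2m+2}=\eps+\rho^2\eps\sum_{i=0}^{m-1}\rho^{2i}\le\eps+\rho^2\eps\sum_{i=0}^{m-1}x^{2i}=\eps+C(1-x^{2m}).
\]
With $m=|\alpha|-1$, \eqref{eq:h3} yields $v_1\le(\eps+C)P_2-Cp_2$. The last claim follows since $p_2\ge a_2^2$.
\end{IEEEproof}

We may assume that the receiver uses conditional means. The matrix $M_n=\frac1n\sum_\ell\E[(S_\ell-\hat S_\ell)(S_\ell-\hat S_\ell)\T]$ then satisfies $M_n\preceq\Sigma$.

\begin{lem}\label{lem:info}
We have $M_n\succ0$ and
\[
\frac{\eps}{\det M_n}\le1+v,\qquad \frac{\eps\,\theta\T M_n\theta}{\det M_n}\le\kappa(1+v_\theta).
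\]
\end{lem}

\begin{IEEEproof}
The Gaussian maximum-entropy bound and the concavity of $\log\det$ give
\[
\frac n2\log\frac{\eps}{\det M_n}\le I(S^n;Y^n)=h(Y^n)-h(Z^n)\le\frac n2\log(1+v).
\]
This proves $M_n\succ0$ and the first inequality.

Next choose $\varphi\in\mathbb R^2$ with $\det[\theta\ \varphi]=1$, and let $R_\ell=\varphi\T S_\ell$. This change of coordinates preserves determinants, so $\Var(R_\ell|T_\ell)=\eps/\kappa$. For the best constant $\lambda$, the time-averaged mean square of
\[
\varphi\T(S_\ell-\hat S_\ell)-\lambda\,\theta\T(S_\ell-\hat S_\ell)
\]
is the Schur complement $\det M_n/(\theta\T M_n\theta)$. This variable differs from $R_\ell$ by a function of $(T^n,Y^n)$. Hence
\[
\frac n2\log\frac{\eps\,\theta\T M_n\theta}{\kappa\det M_n}\le I(R^n;Y^n|T^n)=h(Y^n|T^n)-h(Z^n)\le\frac n2\log(1+v_\theta).
\]
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
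We prove slightly more, for use in Theorem~\ref{thm:arc}. Let $\chi\ge0$, with $\chi=0$ if $\theta_1=0$, and put
\begin{align*}
\Theta&=\theta\theta\T+\operatorname{diag}(\chi,0),\qquad F(M)=\frac{1+\tr\Theta M}{\det M},\\
H(a)&=(1+\kappa)V(a)-(\theta\T\Sigma a)^2+\chi\bigl[1+\eps P_2+C(P_2-a_2^2)\bigr].
\end{align*}
The last term is omitted when $\chi=0$. Add the first inequality of Lemma~\ref{lem:info}, the second for $\theta$, and $\chi$ times the second for $(1,0)$. This gives
\[
\eps F(M_n)\le(1+\kappa)(1+v)-\kappa(v-v_\theta)+\chi(1+v_1).
\]
By Lemma~\ref{lem:hermite}, the right-hand side is at most $\max_{\mathcal B}H$. The case $\theta=0$ follows from the first inequalities of the two lemmas.

In particular, $\det M_n$ is bounded away from zero. Along a subsequence, $M_n$ therefore converges to some $M$ with $0\prec M\preceq\Sigma$ and $M_{ii}\le D_i$. For all admissible $(\theta,\chi)$ this $M$ satisfies
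\begin{equation}\label{eq:gen}
\eps F(M)\le\max_{a\in\mathcal B}H(a).
\end{equation}
Taking $\chi=0$ gives \eqref{eq:main}.
\end{IEEEproof}

\subsection{The Corollaries}

\begin{IEEEproof}[Proof of Corollaries~\ref{cor:sym} and~\ref{cor:unc}]
Let $(D,D)$ be achievable, and let $d_\pm=\frac12(M_{11}+M_{22})\pm M_{12}$. Then $\det M\le d_+d_-$ and $d_++d_-\le2D$. Also $d_-\le1-\rho$, because $M\preceq\Sigma$.

Take $\theta_1=\theta_2=\sqrt{k/2}$. Then $\theta\T\Sigma\theta=\rho$ and $\theta\T M\theta=kd_+$. The expression maximized in \eqref{eq:main} equals
\[
(1+\rho)(1+2P)-\tfrac12\rho(1+\rho)(a_1-a_2)^2 .
\]
Hence $(1+kd_+)/(d_+d_-)\le1/w^2$. With $u=d_--kw^2$, this reads $u\ge w^2/d_+$, and so
\[
2D\ge u+\frac{w^2}{u}+kw^2,\qquad 0<u\le u_0\triangleq1-\rho-kw^2=\frac{w^2A}{1+\rho}.
\]
The bound is least at $u=\min\{u_0,w\}$. At $u=u_0$ it equals $1-\rho+(1+\rho)/A=2\Du$, and at $u=w$ it equals $2w+kw^2$. The ratio $u_0/w=(1-\rho)/w-kw$ increases strictly with $P$, and it equals $1$ exactly at $P=\Gamma$. This proves $D^*\ge\Dl$. Since $\Du$ is achievable, $D^*=\Du$ for $P\le\Gamma$.

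At $P=\rho/\eps$ we have $u_0=w^2/(1-\rho)$. As $u_0<1-\rho$, this forces $w<1-\rho$, and thus $u_0<w$. So $\Gamma>\rho/\eps$.

For $\rho/\eps<P\le\Gamma$, the bound $\Dl$ is the arithmetic mean of the distinct numbers $1-\rho$ and $(1+\rho)/A$, whose geometric mean is $\sqrt{\eps/A}$. For $P>\Gamma$, it is the arithmetic mean of $d_+=w$ and $d_-=w+kw^2<1-\rho$, and
\[
\frac1{d_+d_-}=\frac1{w^2}-\frac k{d_-}<\frac1{w^2}-\frac{k}{1-\rho}=\frac A\eps .
\]
In both cases $\Dl>\sqrt{\eps/A}$.
\end{IEEEproof}

For unequal powers we use the following test.

\begin{lem}\label{lem:test}
Let $(\theta,\chi)$ be admissible, let $M^*\succ0$, and let $a^*\in\mathcal B$ have positive entries. Suppose that
\begin{enumerate}
\item[(i)] $\eps F(M^*)=H(a^*)$;
\item[(ii)] $(M^{*-1})_{12}\,(1+\tr\Theta M^*)=\theta_1\theta_2$;
\item[(iii)] $\partial_iH(a^*)\ge0$ for $i=1,2$, with equality if $a_i^*<\sqrt{P_i}$.
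\end{enumerate}
If $(M^*_{11},M^*_{22})$ is achievable, then it is minimal.
\end{lem}

\begin{IEEEproof}
We first show that $a^*$ maximizes $H$ on $\mathcal B$. Write $H$ as a constant plus a quadratic form $H_0$, and let $\lambda_i=\partial_iH(a^*)/(2a_i^*)\ge0$. The matrix of the form $\lambda_1a_1^2+\lambda_2a_2^2-H_0(a)$ has a nonnegative diagonal and has $a^*$ in its kernel. Being $2\times2$, it is positive semidefinite. So for $a\in\mathcal B$, by (iii),
\[
H_0(a)\le\lambda_1P_1+\lambda_2P_2=\lambda_1a_1^{*2}+\lambda_2a_2^{*2}=H_0(a^*).
\]

Next, on positive definite matrices $F$ decreases strictly in each diagonal entry. Indeed,
\[
\frac{\partial}{\partial M_{11}}\frac{1+\theta\T M\theta}{\det M}=-\frac{M_{22}+(\theta_1M_{12}+\theta_2M_{22})^2}{(\det M)^2}<0,
\]
likewise for $M_{22}$, and $M_{11}/\det M$ is nonincreasing in both entries.

Now let $M_y$ have the diagonal of $M^*$ and off-diagonal entry $y$. The function $y\mapsto1+\tr\Theta M_y-F(M^*)\det M_y$ is convex and vanishes at $y=M_{12}^*$. By (ii), so does its derivative. Thus $F(M_y)\ge F(M^*)$ whenever $M_y\succ0$.

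Suppose a smaller pair were achievable, and let $M$ be its matrix in \eqref{eq:gen}. Raising the diagonal of $M$ to that of $M^*$ shows that $F(M)>F(M^*)$. By (i), $\eps F(M)>\max_{\mathcal B}H$, which contradicts \eqref{eq:gen}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{cor:asym}]
Let $a^*=(\sqrt{P_1},\sqrt{P_2})\T$. Uncoded transmission has error covariance $M^*=(\Sigma^{-1}+a^*(a^*)\T)^{-1}$, with $\eps/\det M^*=1+p$. Take $\chi=0$ and $\theta=\sqrt{\kappa/p}\,a^*$, where $0\le\kappa\le\rho\sqrt{P_2/P_1}$.

Then $\theta\T M^*\theta=\kappa/(1+p)$, and both sides of (i) equal $1+p+\kappa$. Condition (iii) holds because $\frac12\partial_iH(a^*)=\rho a^*_{3-i}-\kappa a_i^*\ge0$. Condition (ii) reads
\[
\sqrt{P_1P_2}-\frac\rho\eps=\frac{\kappa\sqrt{P_1P_2}\,(1+p)}{p\,(1+p+\kappa)} .
\]
By the hypothesis and continuity, some $\kappa$ in the allowed range satisfies it.
\end{IEEEproof}

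\subsection{The Symmetric Hybrid Scheme}

In \eqref{eq:scheme}, take $\gamma_i=\gamma$, $c_i=c$ and $b_i=\beta\sqrt\gamma$. Each transmitter uses power
\begin{equation}\label{eq:P}
P=(c+\beta\gamma)^2+\beta^2\gamma .
\end{equation}
By \eqref{eq:M}, the distortion is $D_{\mathrm h}=(d_++d_-)/2$, where
\[
\frac1{d_-}=\frac1{1-\rho}+\gamma,\qquad \frac1{d_+}=\frac1{1+\rho}+\gamma+2c^2 .
\]
With $y=1+2\beta^2\gamma$, expanding the squares shows that
\begin{equation}\label{eq:VY}
\Var(Y)=(1+\rho)(1+2P)-\rho y=(1+\rho)\Bigl[\frac y{d_+}-\gamma(1-2\beta c)^2\Bigr].
\end{equation}
Suppose that
\begin{equation}\label{eq:beta}
2\beta^2-(1-\rho)=d_+(1-2\beta c)^2 .
\end{equation}
Then $y=(1-\rho)/d_-+\gamma d_+(1-2\beta c)^2$, and the second form in \eqref{eq:VY} gives $\Var(Y)=\eps/(d_+d_-)$. By \eqref{eq:eff}, $I(U;S)=I(U;Y)$; equivalently, $h(U|Y)=2h(Q_1)$.

In weak form, the other two conditions in \eqref{eq:rates} say that $h(U_i|U_{3-i},Y)\le h(Q_1)$. They hold because these two entropies are equal by symmetry and sum to at most $h(U|Y)$. So $D_{\mathrm h}$ is achievable whenever \eqref{eq:beta} holds; for $\gamma=0$ the scheme is uncoded. Dividing the first form in \eqref{eq:VY} by $\eps$ gives
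\begin{equation}\label{eq:key}
\frac1{w^2}=\frac1{d_+d_-}+\frac k{d_-}+m,\qquad m\triangleq\frac\rho\eps\,\gamma d_+(1-2\beta c)^2 .
\end{equation}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:tight}]
For a) and b), choose $c^2=\rho/\eps+k/2$. Define $s>0$ by
\[
s^2=2(1-\rho)c^2=\frac{\rho(3-\rho)}{1+\rho}<1 .
\]
On the interval $s/(2c)\le\beta\le1/(2c)$, the left side of \eqref{eq:beta} increases from $0$ and the right side decreases to $0$. So for each $\gamma\ge0$ there is a unique solution in this interval, and it is continuous in $\gamma$. By \eqref{eq:P}, every power $P\ge c^2$ occurs for some $\gamma$.

Let $z_0=1/(1-\rho)+k$ and $z=z_0+\gamma$. Our choice of $c$ gives $d_+=1/z$ and $d_-=1/(z-k)$. With $\xi=k/z$ and $\mu=m/z^2$, \eqref{eq:key} becomes
\begin{equation}\label{eq:zw}
(zw)^{-2}=1-\xi^2+\mu .
\end{equation}
Both $\xi$ and $\mu$ are small. First,
\[
\xi\le\frac{k}{z_0}=\frac{\rho(1-\rho)}{1+2\rho-\rho^2}\le\frac16,
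\]
because $5\rho^2-4\rho+1>0$. Second, we have $0\le1-2\beta c\le1-s$ and $\rho/(\eps z_0^2)\le\rho(1-\rho)/(1+\rho)\le s^2/3$. Hence
\[
\mu\le\frac\rho\eps(1-s)^2\,\frac{z-z_0}{z^3}\le\frac\rho\eps(1-s)^2\frac4{27z_0^2}\le\frac4{81}s^2(1-s)^2\le\frac1{324}.
\]
At $\gamma=0$, where $P=c^2$, the ratio $u_0/w$ from the proof of Corollary~\ref{cor:sym} equals $z_0w$. By \eqref{eq:zw} it lies in $(1,\sqrt{36/35}\,]$. In particular, $c^2>\Gamma$.

Let $P\ge c^2$. By \eqref{eq:zw} and convexity, $zw\ge1+(\xi^2-\mu)/2$ and $(zw)^2\ge1+\xi^2-\mu$. Therefore
\begin{align*}
z\Dl&=zw+\frac\xi2(zw)^2\ge1+\frac{\xi+\xi^2+\xi^3}{2}-\frac{\mu(1+\xi)}2,\\
zD_{\mathrm h}&=\frac12+\frac1{2(1-\xi)}=1+\frac{\xi+\xi^2+\xi^3}{2}+\frac{\xi^4}{2(1-\xi)} .
\end{align*}
Subtracting,
\begin{equation}\label{eq:gap}
z(D_{\mathrm h}-\Dl)\le\frac{\mu(1+\xi)}2+\frac{\xi^4}{2(1-\xi)}\le\frac7{3888}+\frac1{2160}<\frac1{440}.
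\end{equation}
Since $zD_{\mathrm h}\ge1$, we get $D_{\mathrm h}\le\frac{440}{439}\Dl<1.0023\,\Dl$.

For $\Gamma<P<c^2$ we have $1<u_0/w<1.015$, so that
\[
\Du-\Dl=\frac{(u_0-w)^2}{2u_0}<\frac{w}{8000}\le\frac{\Dl}{8000}.
\]
For $P\le\Gamma$ there is no gap. This proves a).

As $P\to\infty$, the quantity $m$ stays below $\rho/\eps$. Thus $zw\to1$, $\mu=O(w^2)$ and $\xi=O(w)$. The first inequality in \eqref{eq:gap} now gives $D^*=w+\frac12kw^2+O(w^3)$, which is b).

For c), fix $P$ and let $c=\sqrt{P-\beta^2\gamma}-\beta\gamma$. At $\gamma=0$, equation \eqref{eq:beta} reduces to
\[
\beta^2+2(1+\rho)\sqrt P\,\beta=1+\eps P,
\]
of which $\beta_0$ is a simple positive root. By the implicit function theorem, this root extends smoothly to small $\gamma>0$. By \eqref{eq:key} and \eqref{eq:beta},
\[
\frac1{d_+}=d_-\Bigl(\frac1{w^2}-\frac\rho\eps\gamma\bigl(2\beta^2-1+\rho\bigr)\Bigr)-k .
\]
Differentiating at $\gamma=0$, where $D_{\mathrm h}=\Du$, yields
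\[
2\,\frac{\mathrm dD_{\mathrm h}}{\mathrm d\gamma}=-(1-\rho)^2+\frac{(1+\rho)\bigl[(1-\rho)A+2\rho\beta_0^2\bigr]}{A^2}.
\]
This is negative under the condition in c).
\end{IEEEproof}

\subsection{The Exact Arc}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:arc}]
Let $b_1=\sqrt{P_1-a_1^2}$. We have $V=(a_1+\rho a_2)^2+b_1^2+1+\eps P_2$. It follows that $\delta>0$ and
\[
c_1\delta=1+\eps P_2-\delta^2-a_1\delta-2\rho a_2\delta<1+\eps P_2(1-2\rho\eta).
\]
If $j\ge0$, then also $c_1\delta\ge\rho\eta$. These two bounds are incompatible with $\rho\eta\ge1$. Thus
\begin{equation}\label{eq:eta}
j\ge0\quad\Longrightarrow\quad c_1>0\ \text{ and }\ 0<\rho\eta<1 .
\end{equation}

\emph{Achievability.} Use \eqref{eq:scheme} with $\gamma_1,b_1,c_1$ as above, $c_2=a_2$ and $\gamma_2=b_2=0$. Then $X_1=a_1S_1+b_1Q_1$ has power $P_1$, and $\Var(Y)=V$. Since $b_1=\sqrt{\gamma_1}\,\delta$,
\[
\Cov(U_1,Y)=\sqrt{\gamma_1}(a_1+\rho a_2)+b_1=\sqrt{\gamma_1V}.
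\]
So $U_1$ has the same correlation coefficient with $Y$ as with $S_1$, and $I(U_1;S_1)=I(U_1;Y)$. By Remark~3, the diagonal of the matrix $M^*$ given by \eqref{eq:M} is achievable. By \eqref{eq:eff}, $\eps/\det M^*=V$. Hence this diagonal is \eqref{eq:pair}. Also $(M^{*-1})_{12}=j$.

\emph{Minimality.} We apply Lemma~\ref{lem:test} with $a^*=a$. Define $t>0$, $\theta$ and $\chi$ by
\[
\frac1{t^2}=\frac{a_1+\delta}{\rho a_2}-\eps\eta^2,\qquad \theta=t\,(1-\rho\eta,\ \eta)\T,\qquad \chi=\frac{t^2\Delta}{M^*_{11}} .
\]
By \eqref{eq:eta}, $\eps\eta^2<\eps\eta/\rho=\delta/(\rho a_2)$, so $t$ is well defined. Both entries of $\theta$ are positive, and $\chi\ge0$. Direct calculation gives
\begin{gather*}
\Sigma\theta=t\,(1,\ \rho+\delta/a_2)\T,\qquad\theta\T\Sigma a=t\sqrt V,\qquad \kappa=t^2(1+\eps\eta^2),\\
1+\kappa=\frac{t^2\sqrt V}{\rho a_2},\qquad C=\frac{\rho^2}{1-\rho^2\eta^2}.
\end{gather*}
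For $T=\theta\T S$ we find
\[
\Cov(T,U_1|Y)=t\sqrt{\gamma_1}-\frac{t\sqrt V\sqrt{\gamma_1V}}{V}=0 .
\]
Therefore $\theta\T M^*\theta=\Var(T|Y)=\kappa-t^2$. Both sides of (i) then equal $(1+\kappa-t^2)V+\chi(1+\eps P_2)$. Condition (ii) holds because
\[
1+\tr\Theta M^*=t^2\Bigl(\frac{a_1+\delta}{\rho a_2}+\Delta\Bigr)=\frac{t^2\eta(1-\rho\eta)}{j}=\frac{\theta_1\theta_2}{j}.
\]
For (iii), we have
\begin{align*}
\tfrac12\partial_1H(a)&=(1+\kappa)\rho a_2-t^2\sqrt V=0,\\
\tfrac12\partial_2H(a)&=\frac{t^2\sqrt V\,(2a_1-\sqrt V)}{a_2}-\chi Ca_2 .
\end{align*}
The last expression is nonnegative by the upper bound in \eqref{eq:arc}. So the pair is minimal.

\emph{Existence of the interval.} Let $P_1\ge P_2+1$ and $\sqrt{P_1P_2}>\rho/\eps+1/4$. The function $j$ is continuous in $a_1$. It is negative at $0$ and exceeds $1/4$ at $\sqrt{P_1}$. Let $a'$ be its largest zero.

By \eqref{eq:eta}, $\Delta\to+\infty$ as $a_1\downarrow a'$. At $a_1=\sqrt{P_1}$ we have $\Delta<0$, because $\eta(1-\rho\eta)\le1/(4\rho)$, $j>1/4$ and $a_1\ge a_2$. So $\Delta$ has a smallest zero $a^\circ$ in $(a',\sqrt{P_1})$, and $\Delta>0$ on $(a',a^\circ)$.

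At $a^\circ$ we have $c_1>0$, and hence
\[
a_1\sqrt V=c_1\delta+P_1+\rho a_1a_2>P_1+\rho a_1a_2\ge V/2 .
\]
The right-hand side of \eqref{eq:arc} is therefore positive at $a^\circ$. By continuity, \eqref{eq:arc} holds on an interval to the left of $a^\circ$. As $D_1$ is strictly decreasing in $a_1$, the resulting pairs form a nondegenerate arc.
\end{IEEEproof}

\end{document}
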